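\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Axisymmetric static manifolds with boundary]{On the classification of axisymmetric static manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact scalar-flat static three-manifolds with mean convex boundary on which the potential $V$ satisfies the overdetermined Robin condition. We show that $V^{-1}(0)$ can have any number of components, with arbitrarily prescribed surface gravities. In particular, any number of vacuum black holes can be in static equilibrium inside a photon surface. We then prove that these examples give all axisymmetric solutions, and that each nodal domain is determined by the types and surface gravities of its horizons. It follows that the Euclidean ball and the doubled Schwarzschild region are the only axisymmetric solutions with connected zero set.
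\end{abstract}

\maketitle

\section{Introduction}

The system
\begin{equation}\label{static}
\left\{
\begin{array}{rcll}
\Hess_gV-(\Delta_gV)g-V\Ric_g&=&0&\mbox{in }M,\\[1mm]
\dfrac{\partial V}{\partial\nu}\,g-V\Pi_g&=&0&\mbox{on }\partial M
\end{array}\right.
\end{equation}
describes the cokernel of the linearization of $g\mapsto(R_g,H_g)$, as shown by Cruz and Vit\'orio \cite{CV}. Here $\Pi_g$ is the second fundamental form with respect to the outward normal $\nu$. When \eqref{static} has a nonzero solution, $(M,g,V)$ is called a \emph{static manifold with boundary}. The first equation says that $-V^2dt^2+g$ is a vacuum spacetime, and the second says that its boundary is totally umbilical, that is, a photon surface.

Throughout this paper, a \emph{scalar-flat static manifold} is a compact, connected, orientable static three-manifold with nonempty boundary such that $R_g=0$ and $H_g=2$. We write $\Sigma=V^{-1}(0)$. On each component of $\Sigma$, the \emph{surface gravity} $|\nabla V|$ is a positive constant. A \emph{nodal domain} is the closure of a component of $M\setminus\Sigma$.

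There are two basic examples. One is the Euclidean unit ball with a linear potential. The other is the region $2m\le r\le 3m$ of the Schwarzschild manifold of mass $m=1/(3\sqrt3)$, doubled across its horizon. The following result is the analogue of Shen's area bound for closed static manifolds.

\begin{theorem}[Cruz and Nunes \cite{CN}]
Let $(M,g,V)$ be a scalar-flat static manifold with $\Sigma$ connected. Then either $\Sigma$ is a free boundary disk with $|\Sigma|\le\pi$, equality holding only for the unit ball, or $\Sigma$ is an interior sphere with $|\Sigma|<2\pi$.
\end{theorem}

Cruz and Nunes asked whether the Schwarzschild example is unique, and they raised the general classification problem. They proved uniqueness when the boundary attains equality in an area estimate. Medvedev \cite{M1} obtained further rigidity results, for instance when $V$ is constant on $\partial M$, and in \cite{M2} he asked whether a static three-ball must be a geodesic ball in a space form.

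We solve the classification problem for scalar-flat static manifolds which are \emph{axisymmetric}, meaning that there is an effective isometric circle action preserving $V$. Our first result shows that there are far more solutions than the two above.

\begin{theorem}\label{existence}
Let $k\ge1$ and $\kappa_1,\dots,\kappa_k>0$. Label each index $1,\dots,k$ either \emph{sphere} or \emph{disk}, where only $1$ and $k$ may be labelled \emph{disk}. Then there is an axisymmetric scalar-flat static manifold whose zero set has exactly $k$ components $\Sigma_1,\dots,\Sigma_k$. The component $\Sigma_i$ has surface gravity $\kappa_i$, and it is an interior two-sphere or a free boundary disk according to its label.
\end{theorem}

Each of these manifolds is the double of a nodal domain. Our second result says that there are no other axisymmetric nodal domains.

\begin{theorem}\label{classification}
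Let $\Omega$ be a nodal domain of an axisymmetric scalar-flat static manifold. Then:
\begin{itemize}
\item[(i)] The components of $\Sigma\cap\Omega$ form a chain $\Sigma_1,\dots,\Sigma_k$, consecutive ones being joined by a segment of the axis. They are interior spheres, except that $\Sigma_1$ and $\Sigma_k$ may be free boundary disks.
\item[(ii)] The triple $(\Omega,g,|V|)$ is determined up to isometry by the ordered list of the types and surface gravities of the $\Sigma_i$. Hence it is a nodal domain of the corresponding manifold of Theorem \ref{existence}.
\end{itemize}
\end{theorem}

The case $k=1$ answers the question of \cite{CN} under axial symmetry, with no hypothesis on areas or on the boundary values of $V$. Without symmetry, uniqueness for connected $\Sigma$ remains open.

\begin{corollary}\label{connected}
An axisymmetric scalar-flat static manifold with connected zero set is the Euclidean unit ball or the doubled Schwarzschild region.
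\end{corollary}

Taking equal surface gravities gives the following.

\begin{corollary}\label{ricciflat}
For every $m\ge1$ there is a compact, simply connected, Ricci-flat four-manifold of Euler characteristic $m$ whose boundary is totally umbilical with principal curvatures $1$. The boundary is diffeomorphic to $S^3$ if $m$ is odd and to $S^1\times S^2$ if $m$ is even.
\end{corollary}

\begin{example}
The solutions with $k=2$ and two disks are explicit. Let $A$ be a cubic with roots $a_1<a_2<a_3$, and suppose that its minimum on $(a_1,a_2)$ is $A(y_0)=-1$. On $a_2\le x\le a_3$, $a_1\le y\le y_0$, take
$$
g=\frac1{(x-y)^2}\Big(\frac{dx^2}{A(x)}-\frac{dy^2}{A(y)}-A(y)\,d\theta^2\Big),\qquad V=\frac{\sqrt{A(x)}}{x-y}.
$$
This is the C-metric, whose umbilical hypersurfaces appear in \cite{EGS,GW}. The ratio of the surface gravities is $(a_3-a_1)/(a_2-a_1)$. The ratio $1$ is attained by the Riemannian Schwarzschild four-manifold, regarded as static with respect to a rotation. To our knowledge, the solutions with $k\ge2$ that contain a sphere are new.
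\end{example}

\begin{remark}
When all labels are \emph{sphere}, $\Omega$ is a ball with $k$ smaller balls removed. Then $-V^2dt^2+g$ describes $k$ black holes in equilibrium, without struts, inside a photon surface. The asymptotically flat problem behaves differently: by Cederbaum and Galloway \cite{CG}, a static vacuum region outside photon spheres is Schwarzschild. Complete axisymmetric static vacuum black holes were classified by Reiris and Peraza \cite{RP}.

The closest existence results known to us concern positive cosmological constant and no photon surface. Einstein metrics on connected sums of $S^2\times S^2$ have been constructed by Ozuch, by Broder and Lafuente, by Li and Sun \cite{LS}, and variationally by Chu and Stern \cite{CS}. See \cite{St} for an account of these works and for static systems with many horizons. We do not use those results.
\end{remark}

The proofs start from Weyl's classical reduction, which turns \eqref{static} into a free boundary problem for a harmonic function in a solid of revolution. The functional of this problem turns out to be convex under Minkowski addition, so there is exactly one solution for each position of the horizons, possibly with conical singularities on the axis. Minimizing over the positions removes the singularities. Finally, a Beltrami equation provides test fields which show that the surface gravities depend monotonically on the positions.

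\section{Preliminaries}

For $R_g=0$ and $H_g=2$, the system \eqref{static} reads
$$
\Hess_gV=V\Ric_g,\quad \Delta_gV=0\ \mbox{ in }M,\qquad \Pi_g=g,\quad \partial V/\partial\nu=V\ \mbox{ on }\partial M.
$$
The set $\Sigma$ is a totally geodesic surface orthogonal to $\partial M$ (see \cite[Proposition 1]{CN}).

\subsection*{Weyl coordinates}
We work in the half-plane $\{(\rho,z):\rho\ge0\}$ and identify its functions with axisymmetric functions on $\mathbb R^3$. The symbols $\nabla$, $\Div$, $\Delta$ are planar, and $u$ is called \emph{harmonic} if $\Div(\rho\nabla u)=0$. We identify vectors and one-forms with complex numbers, so that $d\rho=1$, $dz=i$, and the Hodge star is multiplication by $i$. Put
\begin{equation}\label{weyl}
g=e^{2\omega}(d\rho^2+dz^2)+U^2d\theta^2,\qquad V=\sqrt\rho\,e^{\psi/2},\qquad U=\sqrt\rho\,e^{-\psi/2}.
\end{equation}
The interior static equations hold if and only if $\psi$ is harmonic and
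\begin{equation}\label{omega}
\nabla\omega=\frac\rho4(\nabla\psi)^2-\frac1{4\rho}
\end{equation}
(see \cite[Section 7.1]{W}). Define $\chi$ and $P$ by
$$
d\chi=\rho*d\psi,\qquad P=|\nabla\chi|^2=\rho^2|\nabla\psi|^2 .
$$
Then $\Delta\chi=\chi_\rho/\rho$.

Consider a boundary curve with Euclidean outward normal $\nu=(\cos\beta,\sin\beta)$, tangent $\tau=(-\sin\beta,\cos\beta)$ and arclength $s$. The corresponding surface in $\mathbb R^3$ has principal curvatures $k_1=\beta_s$ and $k_2=\cos\beta/\rho$. The boundary conditions are
$$
(\log V)_\nu=(\log U)_\nu=k_1+\omega_\nu=e^\omega .
$$
When $\psi_\nu=0$, equation \eqref{omega} gives
$$
\omega_\nu=-\frac{1+P}4k_2,\qquad \omega_s=\frac{(1-P)\sin\beta}{4\rho}.
$$
So the boundary conditions are equivalent to
\begin{equation}\label{fb}
\psi_\nu=0,\qquad k_1=\frac{3+P}4\,k_2,
\end{equation}
together with $k_2=2e^\omega$. Since $(\log k_2)_s=(1-k_1/k_2)\sin\beta/\rho$, this last equation follows from \eqref{fb} once the additive constant in $\omega$ is chosen suitably. We always choose it in this way.

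\subsection*{The free boundary problem}
Fix alternating signs $\sigma_1,\dots,\sigma_n$, $n\ge2$, and let
$$
\mathcal L=\Big\{\ell\in(0,\infty)^n:\ \sum_{\sigma_i=1}\ell_i=\sum_{\sigma_i=-1}\ell_i=1\Big\},\qquad z_i=-1+\ell_1+\dots+\ell_i .
$$
The segment $(z_{i-1},z_i)$ of the axis $\rho=0$ is a \emph{horizon rod} if $\sigma_i=1$ and an \emph{axis rod} if $\sigma_i=-1$. We call $z_1,\dots,z_{n-1}$ \emph{corners} and $z=\pm1$ \emph{tips}. With $r_i=|(\rho,z-z_i)|$, the function
$$
\psi_0=\sigma_1\log\rho+\sum_{i=1}^{n-1}\sigma_{i+1}\log(r_i+z_i-z)
$$
is harmonic off the axis. Near the $i$-th rod it differs from $\sigma_i\log\rho$ by a smooth function, and the same holds at the tips.

A \emph{profile} is the meridian section $D=\{0\le\rho\le R(z),\ |z|\le1\}$ of a $C^1$ convex solid of revolution. Its \emph{wall} $\Gamma$ is the curve $\rho=R(z)>0$, and we put $w=k_2/k_1$. A profile is recovered from the function $w(\beta)$ by
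\begin{equation}\label{Dw}
\rho(\beta)=c\exp\Big(-\int_0^\beta w(b)\tan b\,db\Big),\qquad \frac{dz}{d\beta}=w\rho,\qquad z(\pm\pi/2)=\pm1 .
\end{equation}
Let $\mathcal K$ be the set of profiles given by measurable functions with $1\le w\le4/3$. For these, $c\cos^{4/3}\beta\le\rho\le c\cos\beta$, with $c$ between two universal positive constants. In particular $k_1\le k_2\le C\rho^{-1/4}$.

The \emph{potential} of $(D,\ell)$ is $\psi=\psi_0+\eta$, where $\eta\in H^1$ is harmonic in the solid and $\psi_\nu=0$ on $\Gamma$. This Neumann problem is solvable because $\sum\sigma_i\ell_i=0$, and $\psi$ is unique up to a constant. We normalize $\chi=0$ on $\Gamma$. Near the corner $z_i$ we have
\begin{equation}\label{corner}
\psi=\sigma_i\log\frac{s_+}{s_-}+\psi^{(i)},\qquad s_\pm=\sqrt{r_i\pm(z-z_i)},
\end{equation}
with $\psi^{(i)}$ smooth and harmonic. We call $D\in\mathcal K$ a \emph{solution} for $\ell$ if \eqref{fb} holds.

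\begin{lemma}\label{gradient}
Let $D$ be a profile whose wall is locally $C^{2,\alpha}$, and suppose that $\rho\nabla\eta\to0$ at the tips. Then
\begin{equation}\label{Pnu}
P_\nu=2P(k_2-k_1)\quad\mbox{on }\Gamma.
\end{equation}
If $k_1\ge k_2$ at all points of $\Gamma$ where $P\ge1$, then either $P<1$ off the axis or $P\equiv1$.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\chi_{\nu\nu}+k_1\chi_\nu=\Delta\chi=k_2\chi_\nu$, which gives \eqref{Pnu}. Where $P>0$, the planar identity $\Delta\log|\nabla\chi|=\Div(\Delta\chi\,\nabla\chi/P)$ and the equation $\Div(\nabla\chi/\rho)=0$ yield
$$
\Delta\log P=\frac1\rho\Big(\partial_\rho-\frac{2\chi_\rho}{P}\nabla\chi\Big)\cdot\nabla\log P .
$$
Moreover $P\to1$ at every point of the axis, including the corners by \eqref{corner}. So if $P\ge1$ somewhere off the axis, then $P$ attains its maximum off the axis. If this happens on $\Gamma$, then $P_\nu\le0$ there. The strong maximum principle and Hopf's lemma show that $P$ is constant.
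\end{proof}

\begin{proposition}\label{solve}
For every $\ell\in\mathcal L$ there is a solution. Every solution is the profile of a smooth solid, and if $n\ge3$ it satisfies $P<1$ off the axis.
\end{proposition}

\begin{proof}
For $D\in\mathcal K$, the Neumann data of $\eta$ are uniformly bounded in $L^3$ of the boundary, and the solids are uniformly bi-Lipschitz to a ball. Hence $\eta$, normalized to have mean zero, is uniformly bounded in $H^1\cap C^\alpha$ for some $\alpha>0$ (De Giorgi--Nash--Moser theory; see \cite{N}).

Take a point near a tip, at distance $\rho$ from the axis, and rescale the ball of radius $\rho/2$ about it to unit size. The boundary then has bounded curvature, and the Neumann data have Lipschitz norm $O(\rho^{3/4})$. The local $C^{1,\alpha}$ estimate gives, for $\alpha\le3/4$,
\begin{equation}\label{tip}
\rho|\nabla\eta|\le C\rho^\alpha .
\end{equation}
Away from the tips, $\eta$ is uniformly $C^{1,\alpha}$ up to the boundary.

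The set $\{1\le w\le4/3\}\subset L^\infty$ is convex, and it is compact and metrizable in the weak-$*$ topology. Map it into itself by
$$
w\mapsto \frac{4}{3+\min\{P,1\}},
$$
where $P$ is evaluated on the wall of the profile \eqref{Dw}, as a function of $\beta$. If $w_m\to w$ weakly-$*$, then the curves \eqref{Dw} converge uniformly. By the estimates above and uniqueness for the Neumann problem, $P_m\to P$ pointwise. So the map is continuous, and it has a fixed point by the Schauder--Tychonoff theorem. At a fixed point, $w$ is locally H\"older continuous and $k_1=k_2$ wherever $P\ge1$. Lemma \ref{gradient} gives $P\le1$, so we have a solution.

Now let $D$ be any solution. By \eqref{tip}, $w-1=O(\cos^\alpha\beta)$. Since $d\log k_2/d\beta=(w-1)\tan\beta$, the function $k_2$ is positive and $C^\alpha$ up to the tips, and the solid is $C^{1,1}$. Suppose inductively that the solid is $C^{m+1,\alpha}$ and that $k_2\in C^{m,\alpha}$. Then $\eta\in C^{m+1,\alpha}$. Away from the tips, \eqref{fb} makes the wall $C^{m+2,\alpha}$. Near a tip write $\psi=\sigma_i\log\rho+\tilde\eta$. By \eqref{omega},
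\begin{equation}\label{rod}
\omega=\frac{\sigma_i}2\tilde\eta+\tilde\omega,\qquad \nabla\tilde\omega=\frac\rho4(\nabla\tilde\eta)^2 .
\end{equation}
In Cartesian coordinates $(y,z)\in\mathbb R^2\times\mathbb R$, the gradient of $\tilde\omega$ is a polynomial in $y$ and the first derivatives of $\tilde\eta$. Hence $k_2=2e^\omega\in C^{m+1,\alpha}$. The boundary is a graph over the $y$-plane with gradient $\mp k_2y/\sqrt{1-k_2^2|y|^2}$, so it is $C^{m+2,\alpha}$. This proves smoothness.

Finally, suppose $P\equiv1$. Then $w\equiv1$, so $D$ is the unit half-disk and $\chi$ has the Cauchy data of $\pm(1-\sqrt{\rho^2+z^2})$ on $\Gamma$. The two functions coincide, and therefore $n=2$.
\end{proof}

\subsection*{Convexity}
Let $h(\beta)$ be the support function of $D$. The point of $\Gamma$ with normal $\nu$ is $h\nu+h'\tau$, and
$$
1/k_1=h+h'',\qquad 1/k_2=h-h'\tan\beta .
$$
Call a profile \emph{prolate} if $0<k_1\le k_2$. The formulas show that convex combinations of support functions preserve this property.

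Consider a $C^1$ family $(D_t,\ell_t)$, with support functions in $C^{2,\alpha}(S^2)$, at an instant when the solid is smooth. Dots denote $t$-derivatives. They are taken at fixed $\beta$ for $h$ and for
$$
E(\beta)=\frac{4-(3+P)w}{\cos\beta},
$$
and at a fixed point of the plane for $\psi$ and $\chi$. Put $\phi=\dot h$ and $q=\chi_\nu=-\rho\psi_s$, so that $P=q^2$ on $\Gamma$. The tips are fixed, hence $\phi=O(\cos^2\beta)$. Differentiating the condition $\chi=0$ gives
\begin{equation}\label{lin}
\dot\chi=-q\phi,\qquad \rho\dot\psi_\nu=-(q\phi)_s\qquad\mbox{on }\Gamma .
\end{equation}

\begin{lemma}\label{second}
We have
\begin{equation}\label{secondvar}
\int\phi\dot E\,d\beta=\int\frac{(3+P)\phi'^2+(w-1)(3-P)\phi^2}{\rho}\,d\beta-2\int_\Gamma\frac{q\phi\,\dot\chi_\nu}{\rho}\,ds .
\end{equation}
If $\ell$ is fixed and $D$ is prolate, then $\int\phi\dot E\,d\beta\ge3\int\phi'^2\rho^{-1}d\beta$.
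\end{lemma}

\begin{proof}
Let $F=(3+P)/\rho$, so that $E=4/\cos\beta-F/k_1$. A point of $\Gamma$ with fixed normal moves with velocity $\phi\nu+\phi'\tau$. Therefore
\begin{equation}\label{Edot}
-\dot E=\frac{1}{k_1}\Big(\frac{2q\dot\chi_\nu}{\rho}+F_\nu\phi\Big)+F\phi+(F\phi')' .
\end{equation}
By \eqref{Pnu}, $F+F_\nu/k_1=-(w-1)(3-P)/\rho$. Multiplying \eqref{Edot} by $\phi$ and integrating by parts gives \eqref{secondvar}.

If $\ell$ is fixed, then $\dot\chi=\rho^2v$ with $v$ bounded, and $\Div(\nabla\dot\chi/\rho)=0$. Also
$$
\rho^{-1}|\nabla\dot\chi|^2=\rho^3|\nabla v|^2+\partial_\rho(2\rho^2v^2).
$$
Using \eqref{lin}, we find that the last term of \eqref{secondvar} equals
$$
2\int_D\frac{|\nabla\dot\chi|^2}{\rho}\ \ge\ 4\int_\Gamma \frac{k_2\dot\chi^2}{\rho}\,ds=\int\frac{4wP\phi^2}{\rho}\,d\beta .
$$
To conclude, note that $(w-1)(3-P)+4wP=3(w-1)+(3w+1)P\ge0$.
\end{proof}

For a smooth prolate profile, the function $(1-P)/\rho$ is bounded, and we define
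$$
I(D,\ell)=2\int\frac{h-1}{\cos\beta}\,d\beta-\int_{-1}^1\log R\,dz-\frac12\int_D\frac{1-P}{\rho}\,d\rho\,dz .
$$

\begin{proposition}\label{unique}
For each $\ell\in\mathcal L$ there is exactly one solution $D_\ell$. It minimizes $I(\cdot,\ell)$ among smooth prolate profiles.
\end{proposition}

\begin{proof}
Fix $\ell$. The second term of $I$ has derivative $-\int_\Gamma\phi/\rho\,ds$. By \eqref{lin}, the third has derivative $-\frac12\int_\Gamma(1+P)\phi/\rho\,ds$. Hence $2\dot I=\int\phi E\,d\beta$, which vanishes at a solution. By Lemma \ref{second}, $I$ is strictly convex along the segment joining the support functions of two distinct smooth prolate profiles.
\end{proof}

\subsection*{The metric associated with a solution}

\begin{proposition}\label{metric}
Let $g$, $V$, $U$ be given by \eqref{weyl} on $D_\ell$. The limit $\kappa_i(\ell)$ of $e^{-\omega}V/\rho$ on a horizon rod, or of $e^{-\omega}U/\rho$ on an axis rod, is constant along the rod, and
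\begin{equation}\label{ratio}
\log(\kappa_i/\kappa_{i+1})=\sigma_i\,\psi^{(i)}(0,z_i).
\end{equation}
Suppose that $\kappa_i$ has the same value $\kappa$ on all axis rods, and give $\theta$ the period $2\pi/\kappa$. Then the double of $(D_\ell\times S^1,g)$ across $\{V=0\}$, with the circles over the axis rods collapsed and $V$ extended as an odd function, is an axisymmetric scalar-flat static manifold. Each horizon rod gives one component of $\Sigma$, with surface gravity $\kappa_i$. This component is a disk if the rod ends at a tip, and a sphere otherwise.
\end{proposition}

\begin{proof}
Formula \eqref{rod} holds along any rod. There $\tilde\eta$ and $\tilde\omega$ are smooth and even in $\rho$, and $-\log\kappa_i=\tilde\omega|_{\rho=0}$ is constant.

Near a corner with $\sigma_i=1$, use the coordinates $s_\pm$ of \eqref{corner}. We have $\rho=s_+s_-$ and
$$
V=s_+e^{\psi^{(i)}/2},\qquad U=s_-e^{-\psi^{(i)}/2},\qquad e^{2\omega}(d\rho^2+dz^2)=e^{2\hat\omega}(ds_+^2+ds_-^2).
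$$
By \eqref{omega}, $\hat\omega$ is bounded and $\Delta\hat\omega=\nabla\log V\cdot\nabla\log U$ in these coordinates. The right side is smooth and even in each of $s_\pm$. Away from the origin $\hat\omega$ is also smooth and even, so its singularity at the origin is removable. Comparing the limits on $s_+=0$ and $s_-=0$ gives \eqref{ratio}. The case $\sigma_i=-1$ is symmetric.

These local forms show that $g$ is smooth across the axis rods when there is no cone angle. They also show that $g$ is even and $V$ is odd across the horizon rods. The boundary is smooth by Proposition \ref{solve}, and it satisfies \eqref{static} by \eqref{fb}.
\end{proof}

Adding a constant to $\psi$ changes the vector $(\log\kappa_i)$ by a multiple of $(\sigma_i)$. Thus $\sum\dot\ell_i\log\kappa_i$ is well defined for vectors $\dot\ell$ tangent to $\mathcal L$, and \eqref{ratio} gives
\begin{equation}\label{pairing}
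\sum_{i=1}^n\dot\ell_i\log\kappa_i=\sum_{i=1}^{n-1}\sigma_i\dot z_i\,\psi^{(i)}(0,z_i).
\end{equation}

\section{Proof of Theorem \ref{existence}}

Choose the signs so that there are $k$ horizon rods, the ones labelled \emph{disk} ending at a tip and the others not. Let $\kappa_i^*$ be the prescribed surface gravity if the $i$-th rod is a horizon rod, and let $\kappa_i^*=1$ otherwise. It is enough to find $\ell\in\mathcal L$ such that
\begin{equation}\label{balance}
\sum\dot\ell_i\log(\kappa_i(\ell)/\kappa_i^*)=0\quad\mbox{for all $\dot\ell$ tangent to $\mathcal L$.}
\end{equation}
Indeed, $\kappa_i/\kappa_i^*$ then depends only on $\sigma_i$. So Proposition \ref{metric} applies, and a constant multiple of $V$ has the required surface gravities.

We allow $\ell$ to lie in the compact closure $\overline{\mathcal L}$. In that case $D_\ell$ and $I(D,\ell)$ are defined by deleting the empty rods and merging adjacent rods of equal sign.

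\smallskip
\emph{Step 1: dependence of $I$ on $\ell$.} Let $D\in\mathcal K$ be smooth. Let $G$ be the Neumann function of the solid, with mean zero and singularity $|x-y|^{-1}$. On a convex domain, the Neumann heat kernel satisfies two-sided Gaussian bounds for $t\le1$ \cite{LY}, and the first nonzero Neumann eigenvalue is at least $\pi^2/\mathrm{diam}^2$ \cite{PW}. Integrating in time gives
\begin{equation}\label{green}
\frac{c}{|x-y|}-C\le G(x,y)\le\frac{C}{|x-y|},
\end{equation}
with constants independent of $D$. Let $A_\pm$ be the union of the rods of sign $\pm1$, and put
$$
\Phi_\pm=-\int_{A_\pm}G(\cdot,z)\,dz,\qquad J(D,\ell)=\int_{A_+}\int_{A_-}G(z,z')\,dz\,dz' .
$$
Up to a constant, $\psi=\frac12(\Phi_+-\Phi_-)$. Also $\log\rho=\frac12(\Phi_++\Phi_-)-u$, where the smooth function $u$ depends only on $D$. Hence
$$
\frac{1-P}{\rho^2}=\nabla\Phi_+\cdot\nabla\Phi_--\nabla u\cdot\nabla(\Phi_++\Phi_-)+|\nabla u|^2 .
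$$
The first term on the right has integral $4\pi J$ over the solid, and the others do not depend on $\ell$. Therefore
\begin{equation}\label{IJ}
I(D,\ell)=c(D)-J(D,\ell).
\end{equation}

The function $G(x,y)-|x-y|^{-1}$ is smooth when one of the two points stays in the interior. So $J$ is differentiable in the position of each corner. Its derivative is the principal value of $\sigma_i(\Phi_+-\Phi_-)$ at $z_i$, which is the limit of this function along $z=z_i$. By \eqref{corner} and \eqref{pairing}, for $\ell\in\mathcal L$ and $D=D_\ell$ held fixed,
\begin{equation}\label{Jdot}
\dot J=2\sum\dot\ell_i\log\kappa_i(\ell).
\end{equation}

\smallskip
\emph{Step 2: a minimizer.} The functions $\mathbf 1_{A_+\times A_-}/|z-z'|$ are bounded in $L^{3/2}$, so they depend continuously on $\ell\in\overline{\mathcal L}$ in $L^1$. By \eqref{green} and \eqref{IJ}, the functions $I(D,\cdot)$ are equicontinuous. Proposition \ref{unique} gives $I(D_\ell,\ell)=\min_{\ell'}I(D_{\ell'},\ell)$. It follows that
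$$
\mathcal S(\ell)=I(D_\ell,\ell)+2\sum\ell_i\log\kappa_i^*
$$
is continuous on $\overline{\mathcal L}$. Among its minimizers choose one, $\ell$, with the fewest empty rods. By Proposition \ref{unique} again, $\ell$ also minimizes
\begin{equation}\label{frozen}
\ell'\longmapsto-J(D_\ell,\ell')+2\sum\ell_i'\log\kappa_i^* .
\end{equation}

\smallskip
\emph{Step 3: no rod is empty.} Otherwise, consider a maximal run of consecutive empty rods.

Suppose first that the run has two nonempty neighbours of opposite signs. One of them is an axis rod, and the run also contains an axis rod. Transfer half the length of the former to the latter. This changes neither $A_\pm$ nor $\mathcal S$, and it reduces the number of empty rods, a contradiction.

In the remaining cases, the run contains a rod, say the $i$-th, whose sign is opposite to that of each nonempty neighbour of the run. Give it length $\varepsilon$, taken from a nonempty rod of the same sign. After a reflection we may assume that this rod lies above. The change of $A_\pm$ can be made in two stages.

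First, some of the points separating $A_+$ from $A_-$ move up by $\varepsilon$, which changes $J$ by $O(\varepsilon)$. Then the interval $(z_i,z_i+\varepsilon)$ receives the sign $\sigma_i$. This interval is adjacent to a rod of the opposite sign whose length is bounded below. It stays a definite distance from the other nonempty rods of sign $\sigma_i$. By \eqref{green}, the total increase of $J$ is at least $c\varepsilon\log(1/\varepsilon)-C\varepsilon$. The second term of \eqref{frozen} changes by $O(\varepsilon)$, so $\ell$ is not a minimizer of \eqref{frozen}, again a contradiction.

Thus $\ell\in\mathcal L$ is a critical point of \eqref{frozen}, and \eqref{Jdot} gives \eqref{balance}. \qed

\begin{proof}[Proof of Corollary \ref{ricciflat}]
Take $m+1$ rods and all $\kappa_i^*=1$. By the local forms in the proof of Proposition \ref{metric}, the Ricci-flat metric $V^2dt^2+g$, with suitable periods, is smooth on $D_\ell\times T^2$ with the circles over the rods collapsed. Its boundary has all principal curvatures equal to $1$. The manifold is simply connected because both circle factors collapse somewhere. Its Euler characteristic is the number $m$ of fixed points of the torus. The boundary is $S^3$ when the two end rods have different signs, and $S^1\times S^2$ otherwise.
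\end{proof}

\section{Proof of Theorem \ref{classification}}

We first show that every axisymmetric nodal domain comes from some $D_\ell$. We then show that $\ell$ is determined by the surface gravities.

\begin{proposition}\label{reduction}
Let $\Omega$ be a nodal domain of an axisymmetric scalar-flat static manifold. After $V$ is multiplied by a nonzero constant, $(\Omega,g,V)$ is given by \eqref{weyl} on $D_\ell$, for some alternating signs and some $\ell\in\mathcal L$.
\end{proposition}

\begin{proof}
We may assume $V\ge0$ on $\Omega$. Since $V$ is harmonic and $\int_{\partial M}V=0$, the domain $\Omega$ meets both $\partial M$ and $\Sigma$. Let $S=\Omega\cap\partial M$.

Let $K$ be the Killing field and put $U=|K|$. The orbit space $\mathcal O=\Omega/S^1$ is a compact orientable surface, possibly with interior cone points. Its boundary consists of the images of $S$, of $\Sigma\cap\Omega$ and of the fixed curves, and these pieces meet at right angles. By the vacuum equations, the twist $V*(K^\flat\wedge dK^\flat)$ is constant (see \cite[Theorem 7.1.1]{W}). It vanishes on $\Sigma$, hence everywhere. So locally $g=g_{\mathcal O}+U^2d\theta^2$. The function $\rho=VU$ is harmonic for $g_{\mathcal O}$, and wherever $d\rho\ne0$ the metric has the form \eqref{weyl}, with $z$ a conjugate of $\rho$.

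Along $S/S^1$ the outward derivative of $\rho$ equals $2\rho$. Thus $\beta\in(-\pi/2,\pi/2)$ is defined at the points of $S/S^1$ where $\rho>0$, and it is strictly increasing by \eqref{fb}. In particular, every component of $S/S^1$ is an arc.

We claim that the preimage of $S$ in the universal cover of $\Omega$ is connected. This is a Frankel-type argument in the optical metric $V^{-2}g$, based on the evolution equation used by Brendle \cite{B}. Suppose the claim is false. Curves joining two components have $g$-length at least some $\delta>0$. If such a curve has optical length at most $L$, then $\max V\ge\delta/L$ on it, and $\log V$ oscillates by at most $CL$ along it. So these curves stay away from $\Sigma$, and an optically shortest one exists by compactness of $\Omega$.

Near this geodesic, move each of the two components inwards with normal speed $V$. The static equations give
$$
\partial_t(H/V)=-|\Pi|^2\le0,
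$$
and initially $H=-2$. At the midpoint of the geodesic, both surfaces are smooth and have negative mean curvature in their direction of motion. But they touch there from opposite sides, so the sum of their mean curvatures is nonnegative. This proves the claim.

Hence $S$ is connected and $\pi_1(S)\to\pi_1(\Omega)$ is onto. Since $S/S^1$ is an arc, $\pi_1(S)$ is generated by an orbit. So the orbifold fundamental group of $\mathcal O$ is trivial, and $\mathcal O$ is a disk without cone points. Its boundary consists of the arc $S/S^1$ and a chain of arcs that come alternately from $\Sigma$ and from the fixed set.

The conjugate $z$ is now globally defined. It is strictly monotone along the chain, where $\rho=0$, and along $S/S^1$, in whose interior $\rho>0$. By the argument principle, $\rho+iz$ maps $\mathcal O$ conformally onto a region $D=\{0\le\rho\le R(z)\}$. This region is convex because $k_1>0$, and its wall meets the axis orthogonally. After scaling $V$ and translating $z$, it is a profile, and the chain defines the rods.

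Let $\psi=\log(V/U)$. Near a rod or a tip, $\psi-\sigma_i\log\rho$ has bounded gradient, because $d\rho\neq0$ there. Near a corner, $V$ and $U$ are comparable to the distances to the two rods. The map $\rho+i(z-z_i)$ vanishes there to second order, so these distances are comparable to $s_\pm$. Thus $\eta=\psi-\psi_0$ is bounded, and it extends harmonically across the axis. The condition $\psi_\nu=0$ forces $\sum\sigma_i\ell_i=0$, so $\ell\in\mathcal L$ and $\psi$ is the potential of $(D,\ell)$. By Lemma \ref{gradient} and \eqref{fb}, $P\le1$ and $D\in\mathcal K$. Proposition \ref{unique} gives $D=D_\ell$.
\end{proof}

\begin{lemma}\label{smooth}
The support function of $D_\ell$, as an element of $C^{2,\alpha}(S^2)$, depends smoothly on $\ell\in\mathcal L$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the affine space of functions $w\in C^\alpha[-\pi/2,\pi/2]$ with $w(\pm\pi/2)=1$. For positive $w\in\mathcal B$, the profile \eqref{Dw} has
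$$
\frac1{k_2}=c\exp\Big(-\int_0^\beta(w-1)\tan b\,db\Big),\qquad \frac1{k_1}=\frac w{k_2}.
$$
These radii are $C^\alpha$ and agree at the tips. So the support function lies in $C^{2,\alpha}(S^2)$ and depends smoothly on $w$.

Parametrize the boundary by its normal, and transplant the Neumann problem to a fixed solid. Schauder theory shows that $\eta\in C^{1,\alpha}$ depends smoothly on $(w,\ell)$. Hence $T(w,\ell)=4/(3+P)$ is a smooth map into $\mathcal B$. Rescaling as in the proof of \eqref{tip}, the local $C^{2,\alpha}$ estimate gives $|\nabla^2\eta|\le C/\rho$. Thus $T$ is locally bounded in the Lipschitz norm, and $\partial_wT$ is compact.

At a solution, an element of the kernel of $\mathrm{Id}-\partial_wT$ gives a variation with $\ell$ fixed and $\dot E=0$. It vanishes by Lemma \ref{second}. So the implicit function theorem gives a smooth branch of fixed points of $T$. By Lemma \ref{gradient} they lie in $\mathcal K$, and therefore they are the profiles $D_\ell$.
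\end{proof}

For the next two results assume $n\ge3$, so that $P<1$ off the axis. To a pair of functions $(\lambda,\mu)$ on $D=D_\ell$ we associate the vector field
$$
X=\lambda(\rho\partial_\rho+z\partial_z)+\mu\,\partial_z
$$
and the one-form $\Lambda=\mu\,d\lambda-\lambda\,d\mu$. On $\Gamma$ put $X_\nu=X\cdot\nu=\lambda h+\mu\sin\beta$ and $Y=X\cdot\tau/\rho$. Direct differentiation gives
\begin{equation}\label{wall1}
\lambda_sh+\mu_s\sin\beta=\partial_sX_\nu-k_1\rho Y
\end{equation}
and
\begin{equation}\label{wall2}
\Lambda(\tau)=Y\partial_sX_\nu-X_\nu Y_s-k_1\rho Y^2+\frac{k_2-k_1}{\rho}X_\nu^2 .
\end{equation}
We also introduce the complex-valued functions
$$
p=\nabla\chi,\qquad a=\rho\nabla\lambda,\qquad b=\nabla\mu+z\nabla\lambda,\qquad y_\pm=\tfrac12(a\pm ib),
$$
and the Beltrami operator
$$
\mathcal DX=y_--\bar p^{\,2}y_+ .
$$

\begin{lemma}\label{dense}
Let $\mathcal X$ be the space of smooth pairs $(\lambda,\mu)$ on $D$ which vanish near the axis and satisfy $X_\nu=0$ on $\Gamma$. Then $\mathcal D\mathcal X$ is dense in $L^2(D,\rho^{-1}d\rho\,dz;\mathbb C)$.
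\end{lemma}

\begin{proof}
Let $\Xi$ be orthogonal to $\mathcal D\mathcal X$ for the real inner product. Put $a^*=(1+p^2)\Xi$ and $b^*=i(1-p^2)\Xi$. Orthogonality reads
$$
\int_D\frac{a^*}{\rho}\wedge d\mu-\Big(b^*-z\frac{a^*}\rho\Big)\wedge d\lambda=0\qquad\mbox{for all }(\lambda,\mu)\in\mathcal X .
$$
Testing with interior supports gives functions $\lambda^*,\mu^*$ such that $a^*=\rho\nabla\lambda^*$ and $b^*=\nabla\mu^*+z\nabla\lambda^*$. Testing up to $\Gamma$ gives $\lambda_s^*h+\mu_s^*\sin\beta=0$. By \eqref{wall1}, this says that $\partial_sX^*_\nu=k_1\rho Y^*$.

Since $P<1$, we have $\nabla\mu^*=m\nabla\lambda^*$ for a smooth function $m$ with $\mathrm{Im}\,m>0$. Prescribing $X_\nu^*$ for this system is an elliptic Riemann--Hilbert problem, and the boundary condition makes $X^*_\nu$ one derivative smoother than the trace of $X^*$. Hence $\lambda^*$ and $\mu^*$ are smooth up to $\Gamma$.

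Fix a small $\varepsilon>0$, and let $\Gamma_\varepsilon=\Gamma\cap\{\rho\ge\varepsilon\}$. Add constants to $\lambda^*$ and $\mu^*$ so that $X_\nu^*=0$ at both ends of $\Gamma_\varepsilon$. This is possible because the vectors $(h,\sin\beta)$ at these ends are close to $(1,\pm1)$. With $\xi^*=\mu^*+z\lambda^*$, consider the one-form
$$
\Upsilon=\lambda^*b^*+\tfrac12(\lambda^*)^2dz=-\tfrac12\Lambda^*+\tfrac12d(\lambda^*\xi^*).
$$
It satisfies
$$
d\Upsilon=d\lambda^*\wedge d\mu^*=\rho^{-1}(1-P^2)|\Xi|^2\,d\rho\wedge dz .
$$
By \eqref{wall2} and the boundary condition,
$$
\int_{\Gamma_\varepsilon}\Lambda^*=\int_{\Gamma_\varepsilon}\Big(k_1\rho(Y^*)^2+\frac{k_2-k_1}{\rho}(X_\nu^*)^2\Big)ds\ge0 .
$$
At the ends of $\Gamma_\varepsilon$ we have $\lambda^*\xi^*=-(\lambda^*)^2\rho\cot\beta$, which is nonpositive at the top and nonnegative at the bottom. Thus $\int_{\Gamma_\varepsilon}\Upsilon\le0$. The segment $\rho=\varepsilon$ is oriented downwards, so the integral of $\Upsilon$ over it is at most $\frac12\int|b^*|^2dz$. Stokes' theorem gives
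$$
\int_{D\cap\{\rho>\varepsilon\}}\frac{(1-P^2)|\Xi|^2}{\rho}\le2\int_{\rho=\varepsilon}|\Xi|^2dz .
$$
The right side tends to zero along some sequence $\varepsilon\to0$. Hence $\Xi=0$.
\end{proof}

\begin{proposition}\label{monotone}
Along any line segment in $\mathcal L$ with constant velocity $\dot\ell\neq0$,
$$
Q:=-\frac{d}{dt}\sum\dot\ell_i\log\kappa_i(\ell)>0 .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{smooth} we may differentiate the solutions. We have $\dot E=0$ and
$$
\dot\psi=-\sum_{i=1}^{n-1}\frac{\sigma_i\dot z_i}{r_i}+\dot\eta,\qquad \dot\eta\in C^{1,\alpha}.
$$
Call a $C^2$ pair $(\lambda,\mu)$ \emph{admissible} if it has the following three properties:
\begin{itemize}
\item $(\lambda,\mu)=(0,\dot z_i)$ near each corner $z_i$;
\item $X_\nu=\phi$ on $\Gamma$;
\item $Y=0$ near the tips.
\end{itemize}
Such a pair exists. Indeed, prescribe $X=\phi\nu$ on $\Gamma$, that is, $\lambda=k_2\phi$ and $\mu=\phi\sin\beta-zk_2\phi$, and extend using cutoffs. Adding an element of $\mathcal X$ preserves admissibility. On the axis, away from the corners, $p^2=-1+O(\rho)$. Hence $\mathcal DX=O(\rho)$ for every admissible pair.

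Put $\zeta=\rho\psi_\rho+z\psi_z$ and
$$
Z=X\cdot\nabla\psi=\lambda\zeta+\mu\psi_z,\qquad f=\dot\psi+Z .
$$
The function $f$ is $C^1$ on $D$, including at the corners. By \eqref{corner} and \eqref{pairing},
$$
Q=-\sum\sigma_i\dot z_if(0,z_i).
$$

\smallskip
\emph{Step 1: an integral identity.} The functions $\zeta$ and $\psi_z$ are harmonic, and
$$
\rho*d\psi_z=d\chi_z,\qquad \rho*d\zeta=d(\rho\chi_\rho+z\chi_z-\chi).
$$
Their Wronskian has an explicit potential, as in the classical Moutard transformation:
$$
\rho*(\psi_z\,d\zeta-\zeta\,d\psi_z)=\tfrac12\,d(1-P).
$$
Write $dZ=\gamma+\delta$, where $\gamma=\zeta\,d\lambda+\psi_z\,d\mu$ and $\delta=\lambda\,d\zeta+\mu\,d\psi_z$. The relations above give
\begin{equation}\label{picone}
\rho\big(|dZ|^2-|\gamma|^2\big)d\rho\wedge dz=(1-P)\,d\lambda\wedge d\mu+d\Big(\rho Z*\delta+\frac{1-P}2\Lambda\Big).
\end{equation}
Now $\rho\gamma=i(\bar py_+-py_-)$ and $\rho\,d\lambda\wedge d\mu=(|y_-|^2-|y_+|^2)\,d\rho\wedge dz$. Moreover,
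\begin{equation}\label{squares}
|\bar py_+-py_-|^2+(1-P)\big(|y_-|^2-|y_+|^2\big)=|\mathcal DX|^2-(1-P)^2|y_+|^2 .
\end{equation}

Integrate the identity $\rho|\nabla f|^2=\rho\nabla\dot\psi\cdot\nabla(\dot\psi+2Z)+\rho|\nabla Z|^2$ over $D$, with small half-disks about the corners removed, and use \eqref{picone} and \eqref{squares}. The rods contribute no boundary term. The half-circle about $z_i$ contributes
$$
-\int\rho\,(f\,\partial_r\dot\psi+Z\,\partial_rf)\,ds\ \longrightarrow\ -2\sigma_i\dot z_if(0,z_i).
$$
We obtain
\begin{equation}\label{Q}
2Q=\int_D\rho|\nabla f|^2+\int_D\frac{(1-P)^2|y_+|^2-|\mathcal DX|^2}{\rho}+B,
\end{equation}
where
$$
B=-\int_\Gamma\Big(\rho(\dot\psi+2Z)\dot\psi_\nu+\rho Z\,\delta(\nu)+\frac{1-P}2\Lambda(\tau)\Big)ds .
$$

\smallskip
\emph{Step 2: the boundary term.} On $\Gamma$ we have $Z=-qY$ and
$$
\rho\,\delta(\nu)=\lambda(qh)_s+\mu(q\sin\beta)_s=q_s\phi+qk_1\rho Y .
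$$
Insert \eqref{lin} and \eqref{wall2} into $B$, and integrate by parts the terms containing $Y_s$ and $\dot\psi(q\phi)_s$. The terms with $q_s$ cancel, leaving
$$
B=\int_\Gamma\Big(\frac{q\phi\dot\chi_\nu}{\rho}-(1+P)Y\phi_s+\frac{1+P}2k_1\rho Y^2-\frac{(1-P)(k_2-k_1)}{2\rho}\phi^2\Big)ds .
$$
Since $\dot E=0$, the integral of the first term is given by \eqref{secondvar}. Using $k_1\rho=\frac14(3+P)\cos\beta$, we get
$$
B=\int_\Gamma\Big(\frac{2\phi_s^2}{\cos\beta}-(1+P)Y\phi_s+\frac{(1+P)(3+P)}8Y^2\cos\beta+\frac{k_2-k_1}{\rho}\phi^2\Big)ds .
$$
The first three terms have a nonnegative sum, because $(1+P)^2\le(1+P)(3+P)$.

\smallskip
\emph{Step 3: conclusion.} By \eqref{Q} and Step 2, every admissible pair satisfies
$$
2Q\ge\int_\Gamma\frac{k_2-k_1}{\rho}\,\phi^2\,ds-\int_D\frac{|\mathcal DX|^2}{\rho}.
$$
By Lemma \ref{dense}, the last integral can be made arbitrarily small. Since $k_2>k_1$ on $\Gamma$, we conclude that $Q>0$ unless $\phi\equiv0$.

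Suppose $\phi\equiv0$. Then \eqref{lin} and \eqref{Edot} give $\dot\psi_\nu=0$ and $q\dot\psi_s=0$ on $\Gamma$. Near a tip $q\ne0$, so $\dot\psi$ is constant by unique continuation. It then has no poles, which contradicts $\dot\ell\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Item (i) follows from Propositions \ref{reduction} and \ref{metric}.

For (ii), take two nodal domains with the same ordered data. After a reflection in $z$ if necessary, they come from $\ell^0,\ell^1\in\mathcal L$ with the same signs. Both metrics are smooth, so for each of them $\kappa_i$ takes a single value on the axis rods. On the horizon rods, the two lists of $\kappa_i$ are proportional. Hence $\log\kappa_i(\ell^1)-\log\kappa_i(\ell^0)$ depends only on $\sigma_i$, and
$$
\sum(\ell^1_i-\ell^0_i)\big(\log\kappa_i(\ell^1)-\log\kappa_i(\ell^0)\big)=0 .
$$
If $n=2$, then $\mathcal L$ is a point. If $n\ge3$, Proposition \ref{monotone} shows that this sum is negative unless $\ell^0=\ell^1$. In both cases the two domains have the same profile, the same $\omega$, and the same $\psi$ up to a constant. That constant only rescales $\theta$ and $V$. The period of $\theta$ is fixed by smoothness along the axis, and the scale of $V$ is fixed by the surface gravities.
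\end{proof}

\begin{proof}[Proof of Corollary \ref{connected}]
There are two nodal domains, and each has $k=1$. By Theorem \ref{classification}, both are Euclidean half-balls if $\Sigma$ is a disk, and both are the Schwarzschild region $2m\le r\le3m$ if $\Sigma$ is a sphere. Every isometry of $\Sigma$ extends to these models, so $M$ is the standard double.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013), 247--269.

\bibitem{CG} C. Cederbaum and G. J. Galloway, \emph{Uniqueness of photon spheres via positive mass rigidity}, Comm. Anal. Geom. 25 (2017), 303--320.

\bibitem{CS} A. C.-P. Chu and D. Stern, \emph{A variational construction for Einstein metrics on connected sums of $S^2\times S^2$}, arXiv:2610.29882.

\bibitem{CN} T. Cruz and I. Nunes, \emph{On static manifolds satisfying an overdetermined Robin type condition on the boundary}, arXiv:2209.01263.

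\bibitem{CV} T. Cruz and F. Vit\'orio, \emph{Prescribing the curvature of Riemannian manifolds with boundary}, Calc. Var. Partial Differential Equations 58 (2019), Paper 124.

\bibitem{EGS} R. Emparan, R. Gregory and C. Santos, \emph{Black holes on thick branes}, Phys. Rev. D 63 (2001), 104022.

\bibitem{GW} G. W. Gibbons and C. M. Warnick, \emph{Aspherical photon and anti-photon surfaces}, Phys. Lett. B 763 (2016), 169--173.

\bibitem{LS} M. Li and S. Sun, \emph{Compact toric Einstein four-manifolds}, arXiv:2610.10425.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{M1} V. Medvedev, \emph{Static manifolds with boundary: their geometry and some uniqueness theorems}, arXiv:2410.15347.

\bibitem{M2} V. Medvedev, \emph{Spectral and nodal properties of static manifolds with boundary}, arXiv:2610.16974.

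\bibitem{N} R. Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations 251 (2011), 860--880.

\bibitem{PW} L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{RP} M. Reiris and J. Peraza, \emph{A complete classification of $S^1$-symmetric static vacuum black holes}, arXiv:1904.12167.

\bibitem{St} \emph{Static systems with many black holes and positive cosmological constant}, preprint, arXiv:2612.13691.

\bibitem{W} R. M. Wald, \emph{General Relativity}, University of Chicago Press, 1984.

\end{thebibliography}

\end{document}
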